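# A cut-and-paste proof of the bordism theorem for unbounded KK-cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deeley, Goffeng and Mesland proved that unbounded KK-cycles modulo Hilsum bordism form a group, which maps onto Kasparov's group for a suitable dense subalgebra. We give an elementary proof that includes Hilsum's bordism invariance theorem. Gluing is done by compressing with an explicit 2×2 projection, and the same projection proves bordism invariance. The dense subalgebra can always be chosen to be a Banach algebra.

## 1. Introduction

Let $A$ and $B$ be separable C\*-algebras. Let $\mathcal A\subseteq A$ be a dense \*-subalgebra with a locally convex topology stronger than the norm topology. Cycles and bordisms are defined in §2.

**Theorem A.**

1. *Bordism is an additive equivalence relation on $(\mathcal A,B)$-cycles, and the classes form a $\mathbb Z/2$-graded abelian group $\Omega_*(\mathcal A,B)$.*
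2. *The bounded transform $b(D)=D(1+D^2)^{-1/2}$ induces a homomorphism $b:\Omega_*(\mathcal A,B)\to KK_*(A,B)$.*
3. *There is a dense involutive Banach subalgebra $\mathcal A\subseteq A$, depending only on $A$, for which $b$ is surjective for every $B$.*

This is the main theorem of [DGM], with part 3 strengthened. There, $\mathcal A$ is a complete locally convex algebra depending on $B$. It is shown to be Fréchet if $KK_*(A,B)$ is countably generated, and Banach if that group is finitely generated.

### Previous proofs

In [DGM], part 1 uses the local–global principle and an extension of the Kaad–Lesch sum theorem [KL] to symmetric operators. It also uses a gluing theorem, based on Hilsum's gluing construction and a parametrix.

Part 2 is quoted from Hilsum [Hi, Theorem 6.2]. His argument assigns KK-classes to non-self-adjoint "half-closed" operators, identifies the class of the collar with an exterior Kasparov product, and applies Bott periodicity. Part 3 rests on Baaj and Julg [BJ].

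The recent monograph [DGM2] also takes part 2 from Hilsum (Theorem 9.8 there). It proves that $b$ is bijective for countably generated $\mathcal A$ and for Lipschitz functions on Lipschitz manifolds, among other examples. The corresponding results for homotopy in place of bordism, with $\mathcal A$ countably generated, are due to Kaad [Ka] and to van den Dungen and Mesland [DM].

### What is new

We derive parts 1 and 2 from one construction. Suppose two operators $X,Y$ contain the same separating cylinder. Compressing $X\oplus Y$ gives an operator $X\#Y$ with the left side of $X$ and the right side of $Y$. Up to a bounded perturbation,
$$X\oplus Y\;\cong\;(X\#Y)\oplus(Y\#X).$$
Regularity and compactness pass to direct summands, so this gives gluing. It gives bordism invariance when $X$ is a model operator on the interval and $Y$ is the double of a bordism.

The proof needs no local–global principle, sum theorem, parametrix, KK-class of a half-closed operator, Kasparov product or Bott periodicity. Its outside inputs are the basic facts on regular operators in §2, quasicentral approximate units, and the elementary properties of Kasparov modules. For part 3 we prove the Baaj–Julg lift in a form that is uniform on compact sets.

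Theorem A is proved in §§3–6. Section 7, which is not needed for it, gives two further consequences.

Several ingredients have precedents.

- The projection comes from Bunke's proof of the relative index theorem [Bu]; see also [Fr].
- Mass terms and local boundary conditions appear in proofs of the classical cobordism theorem [Br, BB].
- Lemma 4 adapts a swindle from [DGM] and is related to the Clifford symmetric cycles of [DM].

## 2. Definitions

A *module* is a countably generated Hilbert $B$-module with a possibly degenerate representation of $A$. It is either graded (*even*), with $A$ acting by even operators, or ungraded (*odd*). Isomorphisms and decompositions respect this structure. We write $E^{\rm op}$ for $E$ with its grading, if any, reversed. We put $|u|^2=\langle u,u\rangle\in B$, and $\odot$ is the algebraic tensor product.

For a closed operator $T$, let $\operatorname{Lip}(T)$ be the algebra of adjointable $k$ that preserve $\operatorname{Dom}T$ and for which $[T,k]$ extends to an adjointable operator. Its norm is $\|k\|+\|[T,k]\|$.

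A *chain* $(G,T)$ is a module with a regular symmetric operator, odd if $G$ is graded, such that $\mathcal A$ maps continuously into $\operatorname{Lip}(T)$. Its *opposite* is $(G^{\rm op},T)$ in the even case and $(G,-T)$ in the odd case.

We use the functional calculus and the following standard facts [La, Chapters 9–10], [Wo].

**(F1)** A closed symmetric operator $T$ is regular if and only if its graph is orthogonally complemented. In that case the inclusion $\iota_T:\operatorname{Dom}T\to G$ is adjointable for the graph inner product, and $\iota_T\iota_T^*=(1+T^*T)^{-1}$. Direct summands of regular operators are regular. Countable direct sums of self-adjoint regular operators are self-adjoint and regular.

**(F2)** If $T$ is regular and $R=R^*$ is adjointable, then $T+R$ is regular with adjoint $T^*+R$.

Call an adjointable operator $k$ *interior* for a chain $(G,T)$ if
$$k\operatorname{Dom}T^*\subseteq\operatorname{Dom}T\qquad\text{and}\qquad ak\iota_T\text{ is compact for all }a\in A.$$
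By (F1), the second condition is equivalent to compactness of $ak(1+T^*T)^{-1}$. A *cycle* is a chain for which $1$ is interior.

A *bounded perturbation* replaces $T$ by $T+R$ as in (F2), with $R$ odd in the graded case. It does not change the interior operators, because $(u,v)\mapsto(u,v+Ru)$ restricts to an adjointable isomorphism between the two complemented graphs. We write $X\approx Y$ if the chain $X$ is isomorphic to a bounded perturbation of $Y$.

### Cylinders and bordisms

A *cross-section* $(\hat E,\hat D,J)$ is a cycle $(\hat E,\hat D)$ with a unitary $J=-J^*$ that commutes with $A$, anticommutes with $\hat D$, and is odd in the graded case. Its *cylinder* over a compact interval $I$ is the operator
$$\Psi=\text{closure of } J\partial_t+\hat D\text{ on }H^1_0(I)\odot\operatorname{Dom}\hat D,$$
acting in $L^2(I)\otimes\hat E$. Unless stated otherwise, $I=[0,1]$. We put $N=L^2[0,1]\otimes\hat E$.

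A cycle $x=(E,D)$ determines a cross-section of the opposite parity, whose cylinder we denote by $\Psi_x$.

- If $x$ is even with grading $\gamma$, take $\hat E=E$ ungraded, $\hat D=i\gamma D$ and $J=i\gamma$.
- If $x$ is odd, take $\hat E=E\oplus E$ graded by $\gamma=1\oplus-1$, with $\hat D=\begin{pmatrix}0&D\\D&0\end{pmatrix}$ and $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$.

A *bordism with boundary $x$* is a chain $(G,T)$ with a decomposition $G=N\oplus G_1$ satisfying the conditions below. Here a function $\phi$ on $[0,1]$ acts as $\phi\oplus\phi(1)$.

- **(B1)** $\phi\operatorname{Dom}T^*\subseteq\operatorname{Dom}T$ for $\phi\in C_c^\infty(0,1]$.
- **(B2)** For $\phi\in C_c^\infty(0,1)$, we have $\phi\operatorname{Dom}T=\phi\operatorname{Dom}\Psi_x$, and $T=\Psi_x$ on this space.
- **(B3)** $\phi_1T\phi_2=0$ for smooth $\phi_1,\phi_2$ with $\phi_1\phi_2=0$.
- **(B4)** The algebra $C_c^\infty((0,1],\mathcal A)$ maps continuously into $\operatorname{Lip}(T)$. Each $f$ in it maps $\operatorname{Dom}T^*$ into $\operatorname{Dom}T$, and $f\iota_T$ is compact.

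This is the definition in [DGM], with the boundary data $(\theta,p)$ used to identify the collar with $N$. A cycle is *null-bordant* if it is the boundary of a bordism. Cycles $x,y$ are *bordant* if $x\oplus-y$ is null-bordant.

## 3. Cylinders and necks

**Lemma 1.** *Every cylinder $\Psi$ is a chain. Each Lipschitz function $\phi$ on $I$ preserves the domains of $\Psi$ and $\Psi^*$, and has commutator $J\phi'$ with both. If $\phi$ vanishes near $\partial I$, it is interior.*

*Proof.* Let $I=[0,\ell]$. On the defining domain, $\Psi$ is symmetric, $[\Psi,\phi]=J\phi'$, and $[\Psi,a]=1\otimes[\hat D,a]$. The commutator statements follow by taking closures and adjoints. On the same domain,
$$|\Psi u|^2=|u'|^2+|\hat Du|^2,\tag{1}$$
since the cross terms are the integral of $\frac d{dt}\langle Ju(t),\hat Du(t)\rangle$.

For $n\ge1$ put
$$\lambda_n=\pi n/\ell,\qquad e_n=\sqrt{2/\ell}\,\sin\lambda_nt,\qquad r_n=(1+\lambda_n^2+\hat D^2)^{-1/2}.$$
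Define $\Lambda(e_n\otimes\xi)=e_n\otimes r_n\xi$. Then
$$\Psi\Lambda(e_n\otimes\xi)=\lambda_n^{-1}e_n'\otimes J\lambda_nr_n\xi+e_n\otimes\hat Dr_n\xi .$$
This formula defines an adjointable operator, because the $\lambda_n^{-1}e_n'$ are orthonormal and $\lambda_nr_n$, $\hat Dr_n$ are contractions.

By (1), $u\mapsto(\Lambda u,\Psi\Lambda u)$ is an adjointable isometry. Its range is the graph of $\Psi$, since sine polynomials are dense in $H_0^1$. So the graph is complemented and $\Psi$ is regular. This expansion also identifies $\operatorname{Dom}\Psi$ with $(H^1_0\otimes\hat E)\cap(L^2\otimes\operatorname{Dom}\hat D)$, the domain used in [DGM]. The operator $a\iota_\Psi$ corresponds to $a\Lambda=\bigoplus ar_n$, which is compact because the $ar_n$ are compact and tend to $0$.

Finally, let $\phi$ vanish near $\partial I$. The periodic realisation of $J\partial_t+\hat D$ is the self-adjoint operator
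$$\Pi=\bigoplus_{n\in\mathbb Z}(\hat D+2\pi inJ/\ell).$$
The identity $\Psi\phi=\phi\Pi+J\phi'$ holds on finite Fourier sums, hence on $\operatorname{Dom}\Pi$. Thus $\phi\operatorname{Dom}\Pi\subseteq\operatorname{Dom}\Psi$. The adjoint of the identity for $\bar\phi$ gives $\phi\operatorname{Dom}\Psi^*\subseteq\operatorname{Dom}\Pi$. Writing $\phi=\chi\phi$ with $\chi$ also vanishing near $\partial I$, we get $\phi\operatorname{Dom}\Psi^*\subseteq\operatorname{Dom}\Psi$. ∎

Fix a cross-section. Consider a chain $(G,T)$ with a decomposition $G=G_0\oplus N\oplus G_1$, and let a function $\phi$ on $[0,1]$ act as $\phi(0)\oplus\phi\oplus\phi(1)$. We call the chain *necked* if:

- **(N1)** $\Psi\subseteq T$;
- **(N2)** every Lipschitz $\phi$ preserves $\operatorname{Dom}T$, and $[T,\phi]=J\phi'$, extended by zero outside $N$.

Let $p$ be the projection onto $N$. Taking adjoints in (N1) gives $pT^*\subseteq\Psi^*p$. So Lemma 1 yields, for $\phi\in C_c^\infty(0,1)$,
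$$\phi\operatorname{Dom}T\subseteq\operatorname{Dom}\Psi,\qquad\Psi\phi=\phi T+J\phi'\ \text{ on }\operatorname{Dom}T.\tag{2}$$

**Lemma 2.** *A bordism with boundary $x$ is the same thing as a necked chain for $\Psi_x$, with $G_0=0$, for which every $\phi\in C_c^\infty(0,1]$ is interior.*

*Proof.* Take a bordism. The functions in $C_c^\infty(0,1]$ are interior by (B1) and (B4). By (B1) and (B2), $T=\Psi$ on the core $C_c^\infty(0,1)\odot\operatorname{Dom}\hat D$. This gives (N1).

For (N2), first let $\phi$ be smooth and constant near each endpoint. Such functions preserve $\operatorname{Dom}T$, by (B1) applied to $\phi-\phi(0)$. Choose a smooth partition $1=\chi_0+\chi+\chi_1$, with $\chi\in C_c^\infty(0,1)$ and $\chi_j$ supported in a small neighbourhood of $j$ on which $\phi=\phi(j)$. Then (B3) and (B2) give
$$[T,\phi]\chi_j=-(\phi-\phi(j))T\chi_j=0,\qquad[T,\phi]\chi=J\phi'\chi=J\phi'.$$
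A general Lipschitz $\phi$ is a uniform limit of such functions $\phi_n$, with $\phi_n'\to\phi'$ boundedly and almost everywhere, hence strongly on $N$. Since $T$ is closed, (N2) follows.

Conversely, take a necked chain as in the statement. Then (B1) is given, and (B2) follows from (N1) and (2). Condition (B3) follows from (N2), since $\phi_1\phi_2=0$ implies $\phi_1'\phi_2=0$.

For (B4), let $f\in C_c^\infty((0,1],\mathcal A)$ and write
$$f(t)=\int_0^1(t-\tau)_+\,f''(\tau)\,d\tau .$$
Applied to a vector in $\operatorname{Dom}T$, the integrand is continuous in the graph norm by (N2). Hence $f\in\operatorname{Lip}(T)$, with
$$\|f\|_{\operatorname{Lip}(T)}\le2\sup_\tau\|f''(\tau)\|_{\operatorname{Lip}(T)}.$$
Also $f=f\chi$ for some $\chi\in C_c^\infty(0,1]$, so $f\operatorname{Dom}T^*\subseteq\operatorname{Dom}T$. Finally, $f$ is a norm limit of sums of products $a\phi$ with $\phi\in C_c^\infty(0,1]$, so $f\iota_T$ is compact. ∎

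## 4. Splicing and the bordism group

Fix smooth real functions $c,s$ on $[0,1]$ with $c^2+s^2=1$, such that $c=1$ near $0$ and $s=1$ near $1$. Fix also smooth real functions $\tilde c,\tilde s$ with $\tilde cc=c$ and $\tilde ss=s$, such that $\tilde c=0$ near $1$ and $\tilde s=0$ near $0$.

Let $X,Y$ be necked chains for the same cross-section. Define an adjointable isometry
$$V:G_0^X\oplus N\oplus G_1^Y\to G^X\oplus G^Y,\qquad V(u_0,u,u_1)=\big((u_0,cu,0),\,(0,su,u_1)\big).$$
It intertwines the gradings and the actions of $A$ and of functions. It also satisfies
$$(\tilde c\oplus\tilde s)V=V.\tag{3}$$
The *splice* $X\#Y$ is the operator $V^*(T_X\oplus T_Y)V$ with domain $V^{-1}\operatorname{Dom}(T_X\oplus T_Y)$.

**Lemma 3.** *The splice $X\#Y$ is a necked chain, and*
$$X\oplus Y\approx(X\#Y)\oplus(Y\#X).$$
*If $k$ is interior for $X\oplus Y$, then $V^*kV$ is interior for $X\#Y$.*

*Proof.* Put $T=T_X\oplus T_Y$ and
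$$P=VV^*=\begin{pmatrix}c^2&cs\\cs&s^2\end{pmatrix},$$
where the off-diagonal entries pass through the common summand $N$. Then $P\in\operatorname{Lip}(T)$: use (N2) for the diagonal entries, and (2) and (N1) for the others. Hence
$$R=[[T,P],P]=PT(1-P)+(1-P)TP$$
extends to a self-adjoint adjointable operator, odd in the graded case. We have
$$T-R=PTP\oplus(1-P)T(1-P).$$
By (F1) and (F2), both summands are chains. Since $T$ and $T-R$ have the same interior operators, compressions of interior operators are interior.

The map $V$ identifies $X\#Y$ with the first summand. The isometry defining $Y\#X$, followed by $(v,w)\mapsto(-w,v)$, has range projection $1-P$. It identifies $Y\#X$ with the second summand.

Condition (N2) passes from $T$ to $V^*TV$. For (N1), let $u\in\operatorname{Dom}\Psi$. Then
$$V^*TVu=c\Psi(cu)+s\Psi(su)=\Psi u+J(cc'+ss')u=\Psi u.\qquad∎$$

**Opposites and mirror images.** Let $W$ be a bordism with boundary $x$. Then $-W$ is a bordism with boundary $-x$. For even $x$ this holds because $\Psi_{-x}=-\Psi_x$. For odd $x$, re-identify the collar by the odd unitary $J$, which satisfies $J\Psi_xJ^*=\Psi_{-x}$.

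In both parities, the reflection $(\rho u)(t)=\gamma u(1-t)$ is an isomorphism from $\Psi_x$ to $\Psi_{-x}$. Re-identifying the collar of $-W$ by $\rho$ gives a necked chain $\overline W$ for $\Psi_x$ with $G_1=0$. By Lemma 2, $\tilde s$ is interior for $W$ and $\tilde c$ is interior for $\overline W$.

### Proof of Theorem A(1)

Null-bordant cycles are closed under isomorphisms, direct sums and opposites. We need two more properties.

**(a) The cycle $x\oplus-x$ is null-bordant.** Take the cylinder of $x$ over $[0,2]$. Identify the part over $[1,2]$ with the collar of $-x$, by translation and $\rho$. A function $\phi$ on the collar then acts as $\phi(\min(t,2-t))$. Lemma 1 verifies the conditions of Lemma 2.

**(b) If $z\oplus y$ and $y$ are null-bordant, so is $z$.** Let $W$ and $W'$ be bordisms with these respective boundaries. Let $C$ be the cylinder of $z$ over $[-1,1]$, regarded as a necked chain with neck over $[0,1]$. Form the chain
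$$(C\oplus\overline{W'})\,\#\,W,$$
and take the part of $C$ over $[-1,0]$ as its collar. On this part $V$ is the inclusion, so (N1) holds for the new collar.

Let $\phi$ be Lipschitz on $[-1,0]$, and extend it to $[-1,1]$ by the constant $\kappa=\phi(0)$. Its action as a collar function satisfies
$$V\phi=(\phi\oplus\kappa\oplus\kappa)V,$$
so (N2) follows from Lemma 1. If $\phi$ vanishes near $-1$, then (3) gives
$$\phi=V^*(\phi\tilde c\oplus\kappa\tilde c\oplus\kappa\tilde s)V.$$
The three entries are interior for $C$, $\overline{W'}$ and $W$ respectively. So $\phi$ is interior by Lemma 3, and Lemma 2 proves (b).

Bordism is reflexive by (a), symmetric by taking opposites, and additive by taking sums. If $x\oplus-y$ and $y\oplus-z$ are null-bordant, so is $(x\oplus-z)\oplus(y\oplus-y)$. Then (a) and (b) give transitivity. Finally, (a) shows that $-x$ is inverse to $x$. ∎

## 5. Bordism invariance

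By an *invariant* we mean an additive map $\mu$ from the cycles of a given parity to an abelian group, such that $X\approx Y$ implies $\mu(X)=\mu(Y)$.

The KK-class of the bounded transform is an invariant. We recall the standard argument [BJ]. On $\operatorname{Dom}D$,
$$b(D)=\frac1\pi\int_0^\infty\big((D+i\nu)^{-1}+(D-i\nu)^{-1}\big)\,d\tau,\qquad\nu=\sqrt{1+\tau^2}.$$
Let $D'$ be a bounded perturbation of $D$, and let $k\in\operatorname{Lip}(D)$. The resolvent identity expresses $(b(D')k-kb(D))a$ as an integral of compact operators of norm $O(\nu^{-2})$, so it is compact. Taking $D'=D$ and $k\in\mathcal A$, and then using adjoints and the Leibniz rule, shows that $b(D)$ defines a Kasparov module. Taking $k=1$ shows that $b(D')$ is a locally compact perturbation of $b(D)$, so it has the same class.

We will show that every invariant vanishes on boundaries. A *symmetry* of a module will mean a self-adjoint unitary that commutes with $A$ and is odd in the graded case.

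**Lemma 4.** *Let $(G,T)$ be a cycle and $S$ a symmetry of $G$. Suppose that, for each $a\in A$,*
$$\|a(T+mS\pm i)^{-1}\|\to0\qquad(m\to\infty).$$
*Then every invariant vanishes on $(G,T)$. The hypothesis holds if*
$$\langle Tu,Su\rangle+\langle Su,Tu\rangle\ge0\qquad(u\in\operatorname{Dom}T).$$

*Proof.* The operators $Y_j=\bigoplus_{m\ge j}(T+mS)$, for $j=0,1$, are cycles. Indeed, their commutators with $a$ are $\bigoplus[T,a]$, and their resolvents are locally compact by hypothesis. We have $Y_0=T\oplus Y_1$. After shifting the index, $Y_1=Y_0+\bigoplus S\approx Y_0$. Hence $\mu(T)=0$.

Under the positivity condition, $|(T+mS\pm i)u|^2\ge m^2|u|^2$, so the resolvents have norm at most $1/m$. ∎

**Proposition 5.** *Every invariant $\mu$ vanishes on null-bordant cycles.*

*Proof.* Let $W$ be a bordism with boundary $x=(E,D)$.

**Step 1: the double.** The necked chain $(G,T)=\overline W\#W$ is a cycle, since $1=V^*(\tilde c\oplus\tilde s)V$ is interior. We turn it into a necked cycle $M$ of the same parity as $x$, with a symmetry $\epsilon$ that anticommutes with its operator. We also define an isometry $j$ from $E$ into the cross-section of $M$.

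- If $x$ is odd, let $M$ be $(G,T)$ with its grading forgotten, and let $\epsilon$ be that grading. Put $j\xi=(\xi,\xi)/\sqrt2$.
- If $x$ is even, let $M$ be $G\oplus G$, graded by $1\oplus-1$, with operator $\begin{pmatrix}0&T\\T&0\end{pmatrix}$ and $\epsilon=\begin{pmatrix}0&-i\\i&0\end{pmatrix}$. Double $\hat D$ and $J$ in the same way as $T$. Put $j\xi=(\xi_+,-i\xi_-)$, where $\xi_\pm=\frac12(1\pm\gamma)\xi$.

In both cases, the cross-section of $M$ is the orthogonal sum $jE\oplus\epsilon jE$, and its operators satisfy $\hat Dj=jD$ and $Jj=\epsilon j$. Use the coordinates $(\xi,\eta)\mapsto j\xi+\epsilon j\eta$. The cross-section becomes $E\oplus E^{\rm op}$, and on the neck
$$\Psi=\begin{pmatrix}D&-\partial_t\\ \partial_t&-D\end{pmatrix},\qquad\epsilon=\begin{pmatrix}0&1\\1&0\end{pmatrix}.\tag{4}$$

For a chain $X$ on whose module $\epsilon$ is defined, put
$$q_X(u)=\langle T_Xu,\epsilon u\rangle+\langle\epsilon u,T_Xu\rangle.$$
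Then $q_M=0$, so $\mu(M)=0$ by Lemma 4.

**Step 2: the model.** Let $Z$ be the closure of the differential expression in (4) on
$$(H^1[0,1]\odot\operatorname{Dom}D)\oplus(H^1_0[0,1]\odot\operatorname{Dom}D).\tag{5}$$
Cosine polynomials are dense in $H^1$ and sine polynomials are dense in $H^1_0$. Expanding the first component in $\cos\pi nt$ and the second in $\sin\pi nt$ therefore gives
$$Z\cong D\oplus\bigoplus_{n\ge1}\begin{pmatrix}D&-\pi n\\-\pi n&-D\end{pmatrix}.$$
The $n$-th block has square $D^2+\pi^2n^2$, so $Z$ is a cycle. By (5) it is necked, with $G_0=G_1=0$.

The anticommutator of the $n$-th block with $\begin{pmatrix}0&-1\\-1&0\end{pmatrix}$ is $2\pi n\ge0$. Applying Lemma 4 to the sum of the blocks with $n\ge1$ gives
$$\mu(Z)=\mu(x).$$

For $u=(\xi,\eta)$ in (5), the terms of $q_Z(u)$ containing $D$ cancel, leaving
$$q_Z(u)=\int_0^1\frac d{dt}\big(|\xi(t)|^2-|\eta(t)|^2\big)\,dt=|\xi(1)|^2-|\xi(0)|^2.$$
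By continuity in the graph norm,
$$q_Z(\tilde cu)\le0\le q_Z(\tilde su)\qquad(u\in\operatorname{Dom}Z).\tag{6}$$

**Step 3: exchange the ends.** By Lemma 3, $Z\#M$ and $M\#Z$ are cycles. The symmetry $\epsilon$ acts on both and is intertwined by $V$. Thus
$$q_{X\#Y}(u)=q_{X\oplus Y}(Vu)$$
for either order of $Z$ and $M$. By (3), (6) and $q_M=0$, we get $q_{Z\#M}\le0$ and $q_{M\#Z}\ge0$. Lemma 4, with $S=-\epsilon$ and $S=\epsilon$ respectively, shows that $\mu$ vanishes on both cycles. Therefore
$$\mu(x)=\mu(Z)+\mu(M)=\mu(Z\#M)+\mu(M\#Z)=0.\qquad∎$$

### Proof of Theorem A(2)

If $x$ and $y$ are bordant, then $x\oplus-y$ and $y\oplus-y$ are null-bordant. Proposition 5 gives $\mu(x)=-\mu(-y)=\mu(y)$ for every invariant, and in particular for the bounded transform. ∎

## 6. Surjectivity

We use quasicentral approximate units in the following form [Ar, §1]. Let $\mathcal U$ be a convex set of positive contractions in $\mathcal K(E)$ that contains an approximate unit. Given finite sets $K_1\subset\mathcal L(E)$ and $K_2\subset\mathcal K(E)$, and $\eta>0$, some $u\in\mathcal U$ satisfies
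$$\|[u,k]\|\le\eta\quad(k\in K_1),\qquad\|k(1-u)\|\le\eta\quad(k\in K_2).\tag{7}$$
Passing to finite nets extends this to norm-precompact sets $K_1,K_2$.

**Lemma 6** (after Baaj–Julg). *Let $F$ be a self-adjoint unitary on $E$, odd in the graded case. Let $K_1\subset\mathcal L(E)$ and $K_2\subset\mathcal K(E)$ be precompact. There is a self-adjoint regular $L\ge1$ with compact inverse, commuting with $F$ and the grading, such that:*

- *each $k\in K_1$ lies in $\operatorname{Lip}(L)$, with $\|[L,k]\|\le\frac12$;*
- *for $k\in K_2$, the operator $kL$ has an adjointable extension of norm at most $\|k\|+\frac12$.*

*Proof.* Take a strictly positive contraction $h\in\mathcal K(E)$. By averaging, we may assume that it commutes with $F$ and the grading.

For $n\ge1$, consider the operators $f(h)$ with $f:[0,1]\to[0,1]$ continuous, $f(0)=0$, and $f=1$ on $[1/n,1]$. They form a convex set containing an approximate unit. Choose $u_n=f_n(h)$ in this set satisfying (7) with $\eta=2^{-n-1}$.

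The function $g=1+\sum_n(1-f_n)$ is continuous on $(0,1]$ and tends to infinity at $0$. So $l=(1/g)(h)$ is a compact positive contraction. Put $L_m=1+\sum_{n\le m}(1-u_n)$. Then $\|L_ml\|\le1$ and $\|L_mlh-h\|\le1/m$, so $L_ml=lL_m\to1$ strongly. Hence $l$ has dense range, $L=l^{-1}$ is self-adjoint and regular, and $L_m\to L$ pointwise on $\operatorname{Dom}L$.

For $k\in K_2$, the sequence $kL_m$ converges in norm, with the required bound. For $k\in K_1$, the sequence $[L_m,k]$ converges in norm to some $\Delta$ with $\|\Delta\|\le\frac12$. For $v,w\in\operatorname{Dom}L$,
$$\langle kv,Lw\rangle=\lim_m\langle L_mkv,w\rangle=\langle kLv+\Delta v,w\rangle .$$
Since $L=L^*$, this gives $kv\in\operatorname{Dom}L$ and $[L,k]=\Delta$. ∎

### Proof of Theorem A(3)

Choose self-adjoint elements $a_1,a_2,\ldots$ with dense span in $A$ and $\|a_n\|\le2^{-n}$. Let $\Sigma$ be the free semigroup on these symbols, with the involution that reverses words. Evaluating words gives a contractive \*-homomorphism $\ell^1(\Sigma)\to A$. It is a compact linear map, because for each $\delta>0$ only finitely many words have image of norm greater than $\delta$.

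Let $\mathcal A$ be its image, with the quotient norm. This is a dense Banach \*-subalgebra whose unit ball is precompact in $A$.

Every class in $KK_*(A,B)$ is represented by a self-adjoint unitary [Bl, §§17.4–17.6]. Explicitly, given a Kasparov module $(E,F)$, let $F_\circ$ be the truncation of $\frac12(F+F^*)$ to $[-1,1]$. Then take
$$F^\natural=\begin{pmatrix}F_\circ&\sqrt{1-F_\circ^2}\\ \sqrt{1-F_\circ^2}&-F_\circ\end{pmatrix}\quad\text{on }E\oplus E^{\rm op},\tag{8}$$
with $A$ acting by zero on the second summand.

So assume that $F$ is a self-adjoint unitary. Let $K\subset\mathcal L(E)$ be the image of the unit ball of $\mathcal A$, and apply Lemma 6 with $K_1=K$ and $K_2=[F,K]$. The operator $D=FL$ is self-adjoint and regular, with compact inverse. The commutator
$$[D,a]=F[L,a]+[F,a]L$$
is bounded uniformly for $a\in K$, so $(E,D)$ is an $(\mathcal A,B)$-cycle. Finally, $b(D)=F(1+L^{-2})^{-1/2}$ is a compact perturbation of $F$. ∎

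This completes the proof of Theorem A.

## 7. Two further consequences

**Theorem B.** *For any $\mathcal A$, two cycles $x,y$ are bordant if and only if $x\oplus z\approx y\oplus z$ for some cycle $z$.*

*Proof.* The map to the Grothendieck group of the monoid of cycles modulo $\approx$ is an invariant. So §5 gives the forward implication.

For the converse, let $D+R$ be a bounded perturbation of a cycle $D$. Form $\hat R$ from $R$ as $\hat D$ is formed from $D$. Adding $1_{[1,2]}\otimes\hat R$ to the cylinder in §4(a) gives, by Lemma 2, a bordism from $D$ to $D+R$. Now cancel $z$ in the group $\Omega_*(\mathcal A,B)$. ∎

In particular, the bordism class is itself an invariant, so Lemma 4 applies to it.

**Theorem C.** *If $\mathcal A$ is normed and its unit ball is precompact in $A$, then $b:\Omega_*(\mathcal A,B)\to KK_*(A,B)$ is an isomorphism.*

This covers the algebra of §6 and $\mathcal A=\mathbb C$. By Arzelà–Ascoli, it also covers the Lipschitz functions on any compact metric space. It therefore recovers the isomorphism for $\mathbb C$ and the split surjectivity for compact manifolds proved in [DGM].

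To my knowledge, Theorem B and this general form of Theorem C are new. Important cases of the latter are in [DGM2], and the strategy of comparing operators with the same phase follows Kaad [Ka].

*Proof.* Surjectivity was proved in §6. We construct a left inverse. Call a cycle *invertible* if its operator $D$ has a bounded inverse. Its *phase* $\operatorname{sgn}D$ is a locally compact perturbation of $b(D)$.

**(i) Every bordism class contains an invertible cycle.** A cycle with zero $A$-action has class zero, since its infinite multiple is a cycle that absorbs it. Hence $D$ is bordant to the invertible cycle $\begin{pmatrix}D&1\\1&-D\end{pmatrix}$ on the module in (8).

In the next two steps, $D_0,D_1$ are cycles on one module $E$. On $E\oplus E^{\rm op}$ put
$$T=D_0\oplus-D_1,\qquad S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad r_m=(T+mS\pm i)^{-1}.$$
The class of $T$ is $[D_0]-[D_1]$. By Lemma 4, it vanishes if $\|ar_m\|\to0$ for all $a$.

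**(ii) Invertible cycles with the same phase $F$ are bordant.** Here $\Phi=F\oplus-F$ anticommutes with $S$, so
$$\operatorname{Re}\langle\Phi u,(T+mS\pm i)u\rangle=\langle u,|T|u\rangle.$$
Hence $\||T|^{1/2}r_m\|\le1$. For $v\in\operatorname{Dom}T$,
$$r_m^*Sv=m^{-1}\big(v-r_m^*(T\mp i)v\big)\to0.$$
So $r_m^*\to0$ strongly, and $\|kr_m\|\to0$ for every compact $k$.

Take $f\in C_c(\mathbb R)$ with $0\le f\le1$ and $f=1$ on $[-\lambda,\lambda]$. Then $af(T)$ is compact, and
$$\|ar_m\|\le\|af(T)r_m\|+\|a\|\lambda^{-1/2}.$$
Since $\lambda$ is arbitrary, $\|ar_m\|\to0$.

For a Kasparov module $(E,F)$ with $F$ a self-adjoint unitary, we may now define $\beta(F)$ as the bordism class of any invertible cycle with phase $F$. One exists by §6. The map $\beta$ is additive. It vanishes when $F$ commutes with $A$, by Lemma 4 with symmetry $F$.

**(iii) If two such operators satisfy $\|F_0-F_1\|<\frac12$, then $\beta(F_0)=\beta(F_1)$.** The unitary part $U$ of the invertible operator $1+F_1F_0$ preserves the grading and satisfies $UF_0U^*=F_1$. With $K$ as in §6, apply Lemma 6 to $F_0$ and
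$$K_1=K\cup U^*KU\cup\{U,U^*\},\qquad K_2=[F_0,\,K\cup U^*KU].$$
Then $D_0=F_0L$ and $D_1=UD_0U^*$ are invertible cycles with the same domain and with phases $F_0,F_1$. Since $D_1=F_1L+F_1U[L,U^*]$, we have
$$\theta:=\|(D_1-D_0)D_0^{-1}\|<1.$$
Put $T'=D_0\oplus-D_0$. It anticommutes with $S$, so
$$|(T'+mS\pm i)u|^2=|T'u|^2+(m^2+1)|u|^2.$$
Also $\|(T-T')u\|\le\theta\|T'u\|$. It follows that $\|(T+mS\pm i)u\|\ge(1-\theta)m\|u\|$, and so $\|r_m\|\to0$.

We finish with a theorem of Kasparov [Kas, §6, Theorem 1], which is used only here. For separable algebras, homotopy of Kasparov modules is generated by isomorphism, norm-continuous operator homotopy, and addition of degenerate modules.

The operation (8) is additive and norm-continuous, and sends degenerate modules to modules whose operator commutes with $A$. Hence $[E,F]\mapsto\beta(F^\natural)$ is well defined on $KK_*(A,B)$. If $F$ is already a self-adjoint unitary, then $\beta(F^\natural)=\beta(F)$. By (i), this map is a left inverse of $b$. ∎

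## References

[Ar] W. Arveson, Notes on extensions of C\*-algebras, *Duke Math. J.* 44 (1977), 329–355.

[BB] C. Bär and W. Ballmann, Boundary value problems for elliptic differential operators of first order, *Surveys in Differential Geometry* 17 (2012), 1–78.

[BJ] S. Baaj and P. Julg, Théorie bivariante de Kasparov et opérateurs non bornés dans les C\*-modules hilbertiens, *C. R. Acad. Sci. Paris* 296 (1983), 875–878.

[Bl] B. Blackadar, *K-Theory for Operator Algebras*, 2nd ed., Cambridge University Press, 1998.

[Br] M. Braverman, New proof of the cobordism invariance of the index, *Proc. Amer. Math. Soc.* 130 (2002); arXiv:math/0011237.

[Bu] U. Bunke, A K-theoretic relative index theorem and Callias-type Dirac operators, *Math. Ann.* 303 (1995), 241–279.

[DGM] R. J. Deeley, M. Goffeng and B. Mesland, The bordism group of unbounded KK-cycles, *J. Topol. Anal.* 10 (2018); arXiv:1503.07398.

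[DGM2] R. J. Deeley, M. Goffeng and B. Mesland, *Bordisms and unbounded KK-theory*, arXiv:2603.26450 (2026).

[DM] K. van den Dungen and B. Mesland, Homotopy equivalence in unbounded KK-theory, *Ann. K-Theory* 5 (2020); arXiv:1907.04049.

[Fr] M. Fries, The relative index theorem and a characterization of Fredholm operators, arXiv:2511.06375 (2025).

[Hi] M. Hilsum, Bordism invariance in KK-theory, *Math. Scand.* 107 (2010), 73–89.

[Ka] J. Kaad, On the unbounded picture of KK-theory, *SIGMA* 16 (2020), 082; arXiv:1901.05161.

[Kas] G. G. Kasparov, The operator K-functor and extensions of C\*-algebras, *Izv. Akad. Nauk SSSR Ser. Mat.* 44 (1980), 571–636.

[KL] J. Kaad and M. Lesch, A local global principle for regular operators in Hilbert C\*-modules, *J. Funct. Anal.* 262 (2012), 4540–4569.

[La] E. C. Lance, *Hilbert C\*-Modules*, Cambridge University Press, 1995.

[Wo] S. L. Woronowicz, Unbounded elements affiliated with C\*-algebras and non-compact quantum groups, *Comm. Math. Phys.* 136 (1991), 399–432.
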